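# Delay and recovery of bistable fronts along unbounded obstacles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a bistable planar front that runs into an obstacle of infinite depth with no-flux boundary. Berestycki, Hamel and Matano constructed the corresponding entire solution for every uniformly smooth obstacle contained in a half-space, and they proved recovery of the front behind compact obstacles. We estimate the position of the front for obstacles of arbitrary extent. We assume that the front is never held up for long and that the boundary has no large pieces almost parallel to the direction of propagation. The delay is then comparable to $\log(1/H)$, where $H$ is the survival probability of a Brownian motion killed at unit rate in the obstacle. This gives necessary and sufficient conditions for bounded delay and for recovery. Along a periodic row of disjoint balls of any size, the delay at depth $x_1$ is asymptotic to $c^{-1}\log x_1$ in dimension two and to $2c^{-1}\log\log x_1$ in dimension three, where $c$ is the planar speed. It is bounded in higher dimensions.

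## 1. Introduction and main results

We consider the problem
$$
\begin{cases}u_t=\Delta u+f(u)&\text{in }\mathbb R\times\Omega,\\ \partial_\nu u=0&\text{on }\mathbb R\times\partial\Omega,\end{cases}\tag{1.1}
$$
where $\Omega=\mathbb R^N\setminus K$, $N\ge2$, and $\nu$ is the outward unit normal of $\Omega$. We write $x=(x_1,y)$ and $\nu_1=\nu\cdot e_1$. The obstacle $K$ is a nonempty closed subset of $\{x_1\ge0\}$, possibly unbounded in any direction. The set $\Omega$ is connected and uniformly smooth: in a ball of fixed radius around each boundary point, it is a subgraph of a smooth function whose derivatives are bounded independently of the point. The reaction term has the following properties.

- **(f1)** (smooth) $f\in C^2([0,1])$.
- **(f2)** (bistable) For some $\alpha\in(0,1)$, we have $f(0)=f(\alpha)=f(1)=0$, $f<0$ in $(0,\alpha)$ and $f>0$ in $(\alpha,1)$. Moreover, $f'(0)<0$, $f'(\alpha)>0$ and $f'(1)<0$.
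- **(f3)** (unbalanced) $\int_0^1f>0$.

We extend $f$ affinely to a $C^1$ function on $\mathbb R$. By [2, 12], there are a unique speed $c>0$ and a decreasing profile $\phi$, unique up to translation, such that
$$
\phi''+c\phi'+f(\phi)=0,\qquad\phi(-\infty)=1,\qquad\phi(+\infty)=0 .
$$

Berestycki, Hamel and Matano [6] showed that, when $K$ is compact and the propagation is complete, the planar front $\phi(x_1-ct)$ recovers its shape and its phase behind $K$. Their existence result does not need compactness.

**Theorem 1.1** ([7, Theorem 1]). *Problem (1.1) has a unique entire solution $0<u<1$ such that $u(t,x)-\phi(x_1-ct)\to0$ as $t\to-\infty$, uniformly in $\overline\Omega$. It satisfies $u_t>0$.*

The explicit sub- and supersolutions between which $u$ is constructed in [7] also give
$$
|u(t,x)-\phi(x_1-ct)|\le Ce^{c^2t}\qquad\text{for }t\le0,\ x\in\overline\Omega.\tag{1.2}
$$

The analysis of $u$ in [6, 7] is confined to obstacles that are bounded in the direction of propagation. To our knowledge, its position and its recovery have remained open for obstacles of infinite depth, even for one periodic row of balls. In this situation the front never leaves the obstacle behind, and infinitely many disturbances accumulate. Moreover, the planar front is neither a subsolution nor a supersolution of (1.1), so the sign of their total effect is not evident. We answer these questions in the following terms.

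**Definition 1.2.** For $\beta\in(0,1)$ and $x\in\overline\Omega$, the *arrival time* and the *delay* of the level $\beta$ are
$$
T_\beta(x)=\inf\{t:u(t,x)\ge\beta\},\qquad D_\beta(x)=cT_\beta(x)-x_1+\phi^{-1}(\beta).
$$
The front has *bounded delay* if every $D_\beta$ is bounded. It *recovers along* a sequence $(x_n)\subset\overline\Omega$ if, for every $r>0$,
$$
\sup\{|u(t,x)-\phi(x_1-ct)|:\ t\in\mathbb R,\ x\in\overline\Omega\cap B_r(x_n)\}\to0\qquad\text{as }n\to\infty .
$$

Bounded delay means that $u\to1$ as $x_1-ct\to-\infty$ and $u\to0$ as $x_1-ct\to+\infty$, uniformly. This is the behavior of an almost planar transition front with interfaces $\{x_1=ct\}$, in the terminology of Berestycki and Hamel [5].

Several special unbounded geometries have been treated. For perforated walls of finite thickness, a dichotomy between propagation and blocking is proved in [7], and Sheng [20] studies the ignition case. Berestycki, Bouhours and Chapuisat [3] consider cylinders with varying cross section, and Guo, Hamel and Sheng [13] consider domains with finitely many cylindrical branches. Hamel and Zhang [14] locate the level sets in funnels, where curvature produces a logarithmic lag. Ducasse and Rossi [10] give examples of invasion and of blocking in domains that are periodic in all directions. Berestycki and Graham [4] construct waves in a half-space with an absorbing boundary.

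We make no assumption on the large-scale shape of $K$. Our hypotheses are the following.

- **(A1)** There is $r_0>0$ such that each point of $\partial\Omega$ is joined, by a path in $\partial\Omega$ of length at most $r_0$, to a point where $|\nu_1|\ge1/r_0$.
- **(A2)** There are $\beta_0\in(\alpha,1)$ and $A>0$ such that $T_{\beta_0}$ is finite and $|T_{\beta_0}(x)-T_{\beta_0}(x')|\le A(1+|x-x'|)$ for $x,x'\in\overline\Omega$.

Condition (A1) excludes large walls parallel to $e_1$, on which the planar front already satisfies the boundary condition. Condition (A2) is a uniform form of complete propagation, and it is necessary for bounded delay. Both hold in the basic examples.

**Proposition 1.3.** *Conditions (A1) and (A2) hold in each of the following cases.*

1. *$K$ is a union of congruent copies of finitely many smooth compact star-shaped sets, at mutual distances at least $L_0$. Here $L_0$ depends only on $f$ and on these sets.*
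2. *$K\subset\{|y|\le r\}$ for some $r$, the components of $K$ have uniformly bounded diameters, and $\nu\cdot(0,y)\le0$ on $\partial\Omega$. If $N=2$, the set $K$ is also symmetric in $y$.*

Let $(\mathbf B_\tau)$ be a standard Brownian motion in $\mathbb R^{N-1}$, and let $L=c\,\partial_1-\Delta_y$. For a bounded function $V\ge0$ that decays exponentially as $x_1\to-\infty$, uniformly in $y$, set
$$
H[V](x)=\mathbb E\exp\Big(-\int_0^\infty V\big(x_1-c\tau,\ y+\sqrt2\,\mathbf B_\tau\big)\,d\tau\Big),\qquad w[V]=-\log H[V].
$$
Thus $H[V]$ is the bounded solution of $LH+VH=0$ that tends to $1$ as $x_1\to-\infty$. This is a heat equation in which $x_1$ plays the role of time. We write
$$
H_K=H[\mathbf 1_K],\qquad V_R(x)=e^{-\operatorname{dist}(x,K)/R}.
$$
Our main result states that the reflecting obstacle acts on the front like an absorbing potential.

**Theorem 1.4.** *Assume (A1) and (A2), and let $\beta\in(0,1)$. There is $C>0$ such that*
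$$
C^{-1}\log\frac1{H_K}-C\le D_\beta\le C\log\frac1{H_K}+C\qquad\text{in }\overline\Omega.\tag{1.3}
$$
*More precisely, for each $\varepsilon\in(0,1)$ there are $R,\kappa,\Lambda,C>0$ such that*
$$
\frac{2-\varepsilon}c\,w[\kappa V_R]-C\le D_\beta\le\frac{2+\varepsilon}c\,w[\Lambda V_R]+C\qquad\text{in }\overline\Omega.\tag{1.4}
$$

The same function decides where the front recovers.

**Theorem 1.5.** *Assume (A1) and (A2). The front recovers along $(x_n)$ if and only if $H_K(x_n+\cdot)\to1$ locally uniformly in $\mathbb R^N$.*

These results lead to an explicit test in terms of the heat potential of $K$,
$$
G(x)=\frac1c\int_{K\cap\{z_1<x_1\}}\Big(\frac c{4\pi(x_1-z_1)}\Big)^{\frac{N-1}2}\exp\Big(-\frac{c|y-z'|^2}{4(x_1-z_1)}\Big)\,dz,\qquad z=(z_1,z').
$$

**Theorem 1.6.** *Assume (A1), and suppose that $K$ does not contain arbitrarily large balls. The front has bounded delay if and only if (A2) holds and $G$ is bounded. In that case,*
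$$
\sup_{t\in\mathbb R}|u(t,x)-\phi(x_1-ct)|\to0\qquad\text{as }\operatorname{dist}(x,K)\to\infty\tag{1.5}
$$
*holds if and only if $G(x)\to0$ as $\operatorname{dist}(x,K)\to\infty$.*

For a row of obstacles, the leading term of the delay depends neither on their shapes nor on their spacing.

**Theorem 1.7.** *Assume (A1) and (A2). Suppose that $K\subset\{|y|\le r\}$ and that every point of the positive $x_1$-axis is within distance $r$ of $K$. Let $\beta\in(0,1)$. As $x_1\to+\infty$, with $x\in\overline\Omega$ and $y$ bounded,*
$$
D_\beta(x)\sim\frac1c\log x_1\quad\text{if }N=2,\qquad D_\beta(x)\sim\frac2c\log\log x_1\quad\text{if }N=3 .
$$
*If $N\ge4$, the front has bounded delay and (1.5) holds.*

**Remark 1.8.** By Proposition 1.3, Theorem 1.7 applies to every periodic row of disjoint balls centered on the positive axis, however small they are. Hence the recovery theorem of [6] fails for such rows in dimensions two and three.

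For a sparser example, let $N=2$ and $K=\bigcup_{j\ge1}\overline B_{1/4}(j^\gamma e_1)$ with $\gamma\ge1$. The sum $\sum_{j<n}(n^\gamma-j^\gamma)^{-1/2}$ is of order $n^{1-\gamma/2}$. By Theorem 1.6, the delay is bounded exactly when $\gamma\ge2$, and in this range (1.5) holds exactly when $\gamma>2$.

The lower bound in (1.4) comes from an exact balance law for the phase of $u$, whose flux vanishes on every Neumann boundary. Its dissipation is the squared gradient of the phase, weighted by the adjoint null solution and by an exponential of the phase. Sheng [19, Section 4] uses a dissipation of this type, in the whole space, to prove recovery of pulsating fronts behind compact obstacles. Our density is a modification of the exponentially weighted energy of Fife and McLeod [12]. The use of $-\phi'\circ\phi^{-1}$ to turn that energy into a square appears in An, Henderson and Ryzhik [1].

The upper bound uses subsolutions built on a signed distance, as in [9, 11]. In $\mathbb R^N$, the description of a disturbed planar front by the logarithm of a caloric function is due to Roquejoffre and Roussier-Michon [18]; see also Matano and Nara [17]. Standard interior and boundary estimates and Harnack inequalities [15] are used freely.

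Section 2 contains preliminary estimates and the proof of Proposition 1.3. Sections 3 and 4 establish the two bounds on the delay. Theorems 1.4–1.7 are deduced in Section 5.

## 2. Preliminary estimates

This section collects pointwise bounds for $u$, two consequences of (A2), and some facts about the linear problem.

Fix $\eta_0\in(0,1/4)$ and $\omega_0>0$ such that $f'\le-\omega_0$ outside $(2\eta_0,1-2\eta_0)$. Define $P$ on $(0,1)$ by $P(\phi)=-\phi'$. Then
$$
PP'=cP-f.\tag{2.1}
$$
We use the classical asymptotics of the profile [12]. The function $P(v)$ is comparable to $v(1-v)$, and $|\phi''|\le C|\phi'|$. Moreover, $|\phi'(\zeta)|$ is comparable to $e^{-\lambda_\pm|\zeta|}$ for $\pm\zeta>0$, where $\lambda_+>c$ and $\lambda_->0$.

**Lemma 2.1.** *We have $u_t+|\nabla u|\le CP(u)$, where $C$ depends only on $f$, $N$ and the smoothness bounds of $\Omega$.*

*Proof.* The function $u_t$ is bounded and solves the linearized problem. For a constant $B$,
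$$
(\partial_t-\Delta-f'(u))(u-Bu^2)=f(u)-uf'(u)+B\big(u^2f'(u)-2uf(u)\big)+2B|\nabla u|^2 .
$$
Here $f-uf'=O(u^2)$ and $u^2f'-2uf=|f'(0)|u^2+O(u^3)$. We choose $B$ large and then $\eta\le\min\{\eta_0,1/(2B)\}$ so that the right-hand side is nonnegative where $u\le\eta$.

For large $C$, the function $v=u_t-C(u-Bu^2)$ is negative on $\{u=\eta\}$. Hence $v^+\mathbf 1_{\{u<\eta\}}$ is a bounded entire subsolution of $v_t=\Delta v-\omega_0v$ with the Neumann condition, and it vanishes. The same argument applies to $1-u$. Thus $u_t\le CP(u)$.

It follows that $|\Delta u|\le C\min\{u,1-u\}$ at each time. The elliptic Harnack inequality and gradient estimates for the Neumann problem, applied to $u$ and to $1-u$, give the bound on $\nabla u$. ∎

*Proof of Proposition 1.3.* Each component of $\partial\Omega$ is compact, with uniformly bounded intrinsic diameter, and $|\nu_1|=1$ where $x_1$ is maximal on it. This proves (A1).

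In case 1, let $n(x)$ be the distance to the nearest star center. In case 2, let $n(x)=|y|$. Then $K\subset\{n\le r\}$ for some $r$, and $\partial_\nu n\le0$. For some $r_1$, the equation $\Delta\Psi+f(\Psi)=0$ has a solution $0<\Psi<1$ in $B_{r_1}$ that vanishes on $\partial B_{r_1}$ and satisfies $\max\Psi=\Psi(0)>\alpha$; see [7, Section 4.1].

Moving radially, we can join any $x\in\overline\Omega$ to a point $x^*$ with $n(x^*)\ge r+r_1+1$, by a path in $\overline\Omega$ of bounded length. By Lemma 2.1, there is $\beta_0\in(\alpha,1)$, independent of large $L_0$, such that $u(t,x)\ge\beta_0$ implies $u(t,\cdot)\ge\Psi(\cdot-x^*)$ in $B_{r_1}(x^*)$.

We claim that, if $L_0$ and $\tau$ are large, then $T_{\beta_0}(x')\le T_{\beta_0}(x)+\tau$ whenever $|x-x'|\le2r+3$. Otherwise we translate a sequence of counterexamples, pass to the limit, and let $t\to+\infty$. This produces a steady state $v\le1$ that lies above some $\Psi(\cdot-x^*)$ and is at most $\beta_0$ at some point. Its domain is $\mathbb R^N$, the exterior of one star-shaped set, or a domain as in case 2. If the domain is $\mathbb R^N$, let $n$ be the distance to a point far from $x^*$.

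Sliding $\Psi$ gives $v\ge\Psi(0)$ on $\{n>r+r_1\}$. In case 2 with $N=2$, we use here that $u$ is even in $y$, by uniqueness. Let $U$ solve $U_t=U_{ss}+f(U)$ on the line with initial datum $\Psi(0)\mathbf 1_{(r+r_1+1,\infty)}$. Then $U_s\ge0$, and $U\to1$ locally uniformly as $t\to\infty$ by [12]. Since $\sqrt{1+n^2}$ is convex and has nonpositive normal derivative, $U(t,\sqrt{1+n^2})$ is a subsolution, initially below $v$. Therefore $v\equiv1$, a contradiction.

Every point of $\mathbb R^N$ is within distance $r+1$ of $\Omega$, and $T_{\beta_0}$ is finite for very negative $x_1$. Iterating the claim along segments gives (A2). ∎

From now on we assume (A1) and (A2), unless stated otherwise. We normalize $\phi(0)=\beta_0$, which does not change the delays, and we write $T=T_{\beta_0}$ and $D=D_{\beta_0}=cT-x_1$.

**Lemma 2.2.**

1. *There are $C,\mu>0$ such that $1-u(t,x)\le Ce^{-\mu(t-T(x))}$.*
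2. *For each $\varepsilon>0$ there is $C_\varepsilon$ such that, if $\operatorname{dist}(x_n,K)\to\infty$, then*
$$
\limsup_{n\to\infty}c\,|T(x_n+z)-T(x_n)|\le(1+\varepsilon)|z|+C_\varepsilon\qquad\text{for all }z\in\mathbb R^N.
$$

*Proof.* For the first assertion we may assume that $\tau=t-T(x)$ is large. Put $r=\tau/(2A)-1$ and $t_0=T(x)+\tau/2$. By (A2), $u\ge\beta_0$ in $[t_0,\infty)\times(\Omega\cap B_r(x))$. There, $v=1-u$ satisfies $v_t\le\Delta v-kv$ for a fixed $k>0$. Take $b\ge0$ bounded in $C^2$ with $\partial_\nu b\ge1$. For a small fixed $\mu'>0$, comparison gives
$$
v(t',x')\le e^{-k(t'-t_0)}+\exp\Big(\mu'\big(\sqrt{1+|x'-x|^2}+b(x')-r\big)\Big)
$$
in this region. It remains to take $(t',x')=(t,x)$.

For the second assertion, every limit of $u(T(x_n)+\cdot,x_n+\cdot)$ solves the equation in $\mathbb R^N$. By (A2), it is at least $\beta_0$ on $B_r$ at time $A(1+r)$. For large $r$, the solution with initial datum $\beta_0\mathbf 1_{B_r}$ tends to $1$ uniformly on $\{|z|\le ct/(1+\varepsilon)\}$ as $t\to\infty$, by [2]. This bounds $T(x_n+z)-T(x_n)$ from above. Exchanging the two points gives the other bound. ∎

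We turn to the linear problem. By Jensen's inequality,
$$
V\le kV'\ \text{ with }k\ge1\quad\Longrightarrow\quad w[V]\le k\,w[V'].\tag{2.2}
$$
Applying this to translates of $V$, we get
$$
V(\cdot+z)\le e^{|z|/R}V\ \text{ for all }z\quad\Longrightarrow\quad w[V](\cdot+z)\le e^{|z|/R}w[V]\ \text{ for all }z.\tag{2.3}
$$

For a large parameter $\ell$, we use the probability density
$$
\rho(x)=\frac1{\pi\ell^2\cosh(x_1/\ell^2)}\prod_{i=2}^N\frac1{\pi\ell\cosh(x_i/\ell)}.
$$
Constants written $C$ or $O(\cdot)$ are independent of $\ell$, while $C_\ell$ may depend on it. We have
$$
|\partial_1^i\nabla_y^j\rho|\le C_{ij}\,\ell^{-2i-j}\rho,\qquad \rho*\mathbf 1_K\ge C_\ell^{-1}V_R\quad\text{if }\ell\ge NR.\tag{2.4}
$$
The second bound holds because $K$ contains a ball of fixed radius near each of its points.

Let $\mathfrak m$ be a finite product of probability measures on $\mathbb R$, each with a density comparable to a decaying exponential on each half-line. It satisfies the Poincaré inequalities (see [8])
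$$
\int\Big|g-\int g\,d\mathfrak m\Big|^j\,d\mathfrak m\le C_{\mathfrak m}\int|\nabla g|^j\,d\mathfrak m,\qquad j=1,2.\tag{2.5}
$$
For $j=1$ this includes functions of locally bounded variation. We also need a parabolic version, for functions $v$ such that $v$, $\nabla_yv$ and $Lv$ grow at most polynomially:
$$
\int\rho(x-z)\,|v(z)-\rho*v(x)|^j\,dz\le C_\ell\ \rho*\big(|\nabla_yv|^j+|Lv|^j\big)(x),\qquad j=1,2.\tag{2.6}
$$
To prove it, take $x=0$, let $\rho^\perp$ be the transverse factor of $\rho$, and put $\tilde v(x_1)=\int v\rho^\perp\,dy$. Then $c\tilde v'=\int(\rho^\perp Lv-\nabla_yv\cdot\nabla\rho^\perp)\,dy$. Now apply (2.5) to $v(x_1,\cdot)$ and to $\tilde v$.

## 3. Lower bound for the delay

Here we show that a local average of $e^{-cD_\beta}$, raised to a power close to $1/2$, is a subsolution of a heat equation with absorption near $K$. We first derive the balance law. We then use (A1) to control all boundary terms by its dissipation.

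Set
$$
\xi=x_1-ct,\qquad\zeta=\phi^{-1}(u),\qquad h=\zeta-\xi,\qquad s=x_1-\zeta=ct-h,\qquad a=-\zeta_t=c-h_t .
$$
The phase $h$ satisfies $h(T_\beta(x),x)=D_\beta(x)$. By Lemma 2.1, $0<a\le C$ and $|\nabla h|\le C$. Let $p(\zeta)=p_0e^{c\zeta}\phi'(\zeta)^2$, with $p_0$ chosen so that $\int p=1$. Define
$$
\omega=e^{-ch}p(\zeta)=p_0e^{c\xi}P(u)^2,\qquad q=\tfrac12\big(h_t^2+|h_te_1+c\nabla h|^2\big).
$$
The function $q$ is bounded and comparable to $h_t^2+|\nabla h|^2$. It also satisfies $c^2|\nabla_yh|^2\le2q$.

**Lemma 3.1.** *We have $\partial_\nu\zeta=0$ on $\partial\Omega$ and*
$$
\partial_t\Big[\frac\omega2\big(1+|\nabla\zeta|^2\big)\Big]+\operatorname{div}(a\omega\nabla\zeta)=-\omega q.\tag{3.1}
$$

*Proof.* Let $\mathcal E=\frac12(|\nabla u|^2+P(u)^2)$. By (1.1) and (2.1), $\mathcal E_t=\operatorname{div}(u_t\nabla u)-u_t^2+cPu_t$. Hence
$$
\begin{aligned}
\partial_t(e^{c\xi}\mathcal E)-\operatorname{div}(e^{c\xi}u_t\nabla u)&=-e^{c\xi}\big(u_t^2-cPu_t+c^2\mathcal E+cu_t\partial_1u\big)\\
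&=-\tfrac12e^{c\xi}\big((u_t-cP)^2+|u_te_1+c\nabla u|^2\big).
\end{aligned}
$$
Substitute $u_t=aP$ and $\nabla u=-P\nabla\zeta$. ∎

For $z\in\mathbb R^N$, let $\Gamma(s,y)=\rho(z-(s,y))$. We regard $\Gamma$ and its partial derivatives $\Gamma_s,\Gamma_y$ as functions of $(t,x)$ through $s=s(t,x)$. Then $\partial_t\Gamma=a\Gamma_s$ and $\nabla_x\Gamma=-\Gamma_s\nabla h+(0,\Gamma_y)$. Since $\nabla\zeta=e_1+\nabla h$, identity (3.1) gives
$$
\partial_t\Big[\frac{\omega\Gamma}2\big(1+|\nabla\zeta|^2\big)\Big]+\operatorname{div}(a\omega\Gamma\nabla\zeta)=-\omega q\Gamma+a\omega\Big[\big(1-\tfrac12|\nabla h|^2\big)\Gamma_s+\nabla_yh\cdot\Gamma_y\Big].\tag{3.2}
$$
Writing $\iint$ for the integral over $\mathbb R\times\Omega$, we define
$$
W(z)=\iint a\omega\Gamma,\qquad I(z)=\iint\omega\Gamma,\qquad E(z)=\iint\omega q\Gamma,\qquad I_\partial(z)=\int_{\mathbb R}\int_{\partial\Omega}\omega\Gamma .
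$$

**Lemma 3.2.** *For large $\ell$, the function $I$ is bounded on every half-space $\{z_1\le X\}$, and $W\to1$ uniformly as $z_1\to-\infty$.*

*Proof. Step 1.* We show that, for every $\tau$,
$$
u\le C_\tau e^{-3c\xi/4}\qquad\text{for }t\le\tau.\tag{3.3}
$$
Let $\Theta=e^{-c|y-y_0|/2}\min\{e^{3cx_1/2},ne^{-3cx_1/2}\}$ and $J(t)=\int_\Omega u^2\Theta$. Since $|\nabla\Theta|^2\le\frac52c^2\Theta^2$, integration by parts gives
$$
J'\le\tfrac54c^2J+2\int_\Omega uf(u)\Theta.
$$
By (1.2), there are $t_0<0$ and $\xi_0$ such that $f(u)\le0$ when $t\le t_0$ and $\xi\ge\xi_0$. The last term is therefore at most $Ce^{3c^2t/2}$ for $t\le t_0$.

Estimate (1.2) also gives $J\le C_ne^{3c^2t/2}$ for $t\le t_0$. We may thus integrate from $-\infty$, and we obtain $J\le Ce^{3c^2t/2}$ with $C$ independent of $n$ and $y_0$. Gronwall's inequality extends this bound to $t\le\tau$. Letting $n\to\infty$ and using $|\nabla u|\le Cu$ proves (3.3).

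*Step 2.* Consider first $t\le0$. We have $|z_1-s|\ge|z_1-ct|-|\xi|-|\zeta|$, and $P(u)^2e^{|\zeta|/\ell^2}\le Cu^{5/3}$ for large $\ell$. Thus (3.3) yields
$$
\omega\Gamma\le C_\ell\exp\big(-c|\xi|/8-|z_1-ct|/\ell^2-|y-z'|/\ell\big).
$$
This part of $I$ is bounded. As $t\to-\infty$, we have $h\to0$ and $a\to c$ uniformly for bounded $\xi$. By dominated convergence, the corresponding part of $W$ tends to $\int_{\mathbb R^{N+1}}c\,p(\xi)\rho(ct,y)\,dt\,dx=1$ as $z_1\to-\infty$, uniformly in $z'$.

*Step 3.* Now let $t\ge0$. Multiply (3.1) by $e^{-\varepsilon|y-z'|}$ and integrate over $\Omega$, which is permitted by (3.3). Gronwall's inequality gives
$$
\int_\Omega\omega\,e^{-\varepsilon|y-z'|}\,dx\le C_\varepsilon e^{C\varepsilon t}.
$$
Where $s\ge ct/2$, we have $\Gamma\le C_\ell e^{(z_1-ct/2)/\ell^2-|y-z'|/\ell}$. Taking $\varepsilon$ small, we see that this region contributes at most $C_\ell e^{z_1/\ell^2}$ to $I$.

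Where $s<ct/2$, we have $\omega=e^{c(s-ct)}p(\zeta)\le e^{-c^2t/2+s/(2\ell^2)}p(\zeta)$. Since $s=x_1-\zeta$ and $p$ decays exponentially,
$$
\omega\Gamma\le C_\ell\exp\Big(-\frac{c^2t}2+\frac{z_1-|x_1-z_1|}{2\ell^2}-\frac{|y-z'|}\ell\Big).
$$
This region contributes at most $C_\ell e^{z_1/(2\ell^2)}$. Both assertions follow. ∎

**Lemma 3.3.** *For large $\ell$, we have $I_\partial\le CE$.*

*Proof.* Fix $z$. For $x\in\overline\Omega$, put
$$
M=\int_{\mathbb R}\omega\Gamma\,dt,\qquad Z=\int_{\mathbb R}\omega q\Gamma\,dt,\qquad F=\int_{\mathbb R}a\omega\Gamma\nabla\zeta\,dt,\qquad\mathcal R=\sqrt{MZ}+M/\ell .
$$
By (3.3), the integrands decay exponentially as $|t|\to\infty$, locally uniformly in $x$.

The operator $\mathcal X=\nabla+c^{-1}e_1\partial_t$ annihilates $\xi$. Hence $\mathcal X\omega=\omega(p'/p-c)\mathcal Xh$, while $|\mathcal X\Gamma|\le C\Gamma/\ell$. Also $a\nabla\zeta-ce_1=a\nabla h-h_te_1$. Using $\nabla M=\int\mathcal X(\omega\Gamma)\,dt$, the time integral of (3.2), and $Z\le CM$, we obtain
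$$
|\nabla M|+|F-cMe_1|+|\operatorname{div}F|\le C\mathcal R,\qquad F\cdot\nu=0\ \text{ on }\partial\Omega.\tag{3.4}
$$
All these functions are integrable over $\Omega$ by Lemma 3.2.

Let $\Sigma\subset\Omega$ be a collar of $\partial\Omega$ of small fixed width. Take a bounded Lipschitz function $\chi$ that equals $\nu_1$ on $\partial\Omega$ and vanishes in $\Omega\setminus\Sigma$. The divergence theorem for $\chi(F-cMe_1)$ and (3.4) give
$$
\int_{\partial\Omega}\nu_1^2M\le C\int_\Sigma\mathcal R.\tag{3.5}
$$
On the other hand, (A1) implies
$$
\int_{\partial\Omega}M+\int_\Sigma M\le C\int_{\partial\Omega}\nu_1^2M+C\int_\Sigma|\nabla M|.\tag{3.6}
$$
Indeed, cover $\Sigma$, with bounded overlap, by normal cylinders over boundary discs of small fixed radius. Each cylinder is linked, by a chain of boundedly many overlapping cylinders, to one on whose base $|\nu_1|\ge1/(2r_0)$. Apply the $L^1$ Poincaré and trace inequalities along each chain and sum. Each cylinder is used boundedly many times, so (3.6) follows.

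Combining (3.4)–(3.6) gives
$$
I_\partial+\int_\Sigma M\le C\int_\Sigma\big(\sqrt{MZ}+M/\ell\big).
$$
For large $\ell$, Young's inequality absorbs $M$ into the left-hand side. ∎

**Proposition 3.4.** *Let $\vartheta\in(1/2,1)$ and $R\ge1$. If $\ell$ is large, there is $\kappa\in(0,1)$ such that*
$$
W^\vartheta\le H[\kappa V_R]\qquad\text{in }\mathbb R^N.\tag{3.7}
$$
*Consequently, $D_\beta-(c\vartheta)^{-1}w[\kappa V_R]$ is bounded from below in $\overline\Omega$ for every $\beta\in(0,1)$.*

*Proof. Step 1.* At each point $x$, the function $u$ increases from $0$ to $1$. Hence $(t,x)\mapsto(s,y,\zeta)$ is a diffeomorphism from $\mathbb R\times\Omega$ onto $\mathcal O=\{(s,y,\zeta):(s+\zeta,y)\in\Omega\}$, with $ds\,dy\,d\zeta=a\,dt\,dx$. Define
$$
g(s,y,\zeta)=e^{-ch}=\exp\big(-cD_{\phi(\zeta)}(s+\zeta,y)\big)\ \text{ in }\mathcal O,\qquad g=0\ \text{ outside }\mathcal O.
$$
In terms of the probability measure $d\mathfrak m_z=\Gamma(s,y)p(\zeta)\,ds\,dy\,d\zeta$, we have
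$$
W(z)=\int g\,d\mathfrak m_z.\tag{3.8}
$$
Since $t=(s+h)/c$ and $x_1=s+\zeta$, the chain rule gives
$$
\nabla_{s,y,\zeta}\,g=-\frac{cg}a\,\big(h_t+c\,\partial_1h,\ c\nabla_yh,\ c\,\partial_1h\big)\qquad\text{in }\mathcal O.
$$
The remaining part of the distributional gradient of $g$ is its jump across $\partial\mathcal O$. Its total variation with weight $\Gamma p$ is at most $CI_\partial$, hence at most $CE$. Therefore
$$
\int|\nabla g|\,d\mathfrak m_z\le C\sqrt{IE}+CE.\tag{3.9}
$$
Differentiating (3.8) and integrating by parts once in $y$, we also get
$$
\nabla_yW=-c^2\iint\omega\Gamma\nabla_yh+O(E),\qquad\Delta_yW=c^2\iint\omega\nabla_yh\cdot\Gamma_y+O(E/\ell).\tag{3.10}
$$

*Step 2.* Integrate (3.2) over $\mathbb R\times\Omega$. The density, the flux and the right-hand side are $O(\omega\Gamma)$, hence integrable. The normal flux vanishes on $\partial\Omega$. Since $a=c-h_t$, we find
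$$
E=\iint a\omega\Gamma_s+c\iint\omega\nabla_yh\cdot\Gamma_y+O(E/\ell).
$$
The first term on the right is $-\partial_1W$. By (3.10),
$$
-LW=c\,\big(1+O(1/\ell)\big)E.\tag{3.11}
$$
By (2.4), $|LW|\le CW/\ell^2$, so $E\le CW/\ell^2$. Since $|cI-W|\le C\sqrt{IE}$ and $W\le CI$, it follows that $cI=(1+O(1/\ell))W$. The first formula in (3.10) and the Cauchy–Schwarz inequality give $|\nabla_yW|\le c\sqrt{2IE}+CE$. Thus
$$
|\nabla_yW|^2\le2c\,(1+C/\ell)\,WE.\tag{3.12}
$$

*Step 3.* Let $\ell\ge2NR$. By (2.4), the complement of $\mathcal O$ has $\mathfrak m_z$-measure at least $C_\ell^{-1}V_{2R}(z)$, and $g$ vanishes there. From (2.5) and (3.9),
$$
C_\ell^{-1}V_{2R}W\le\int|g-W|\,d\mathfrak m_z\le C_\ell\sqrt{WE}.
$$
Hence $E\ge C_\ell^{-1}V_RW$. Together with (3.11) and (3.12), this gives
$$
L(W^\vartheta)=\vartheta W^{\vartheta-1}\Big(LW+(1-\vartheta)\frac{|\nabla_yW|^2}W\Big)\le-c\vartheta\Big(2\vartheta-1-\frac C\ell\Big)W^{\vartheta-1}E\le-\kappa V_RW^\vartheta
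$$
for large $\ell$ and small $\kappa>0$. Lemma 3.2 and the maximum principle yield (3.7).

Finally, let $z\in\overline\Omega$. Within unit intrinsic distance of $(T_\beta(z),z)$, Lemma 2.1 gives $\zeta=\phi^{-1}(\beta)+O(1)$ and $h=D_\beta(z)+O(1)$. Thus
$$
e^{-cD_\beta(z)}\le C_{\ell,\beta}\,I(z)\le C'_{\ell,\beta}\,W(z),
$$
and the last assertion follows from (3.7). ∎

## 4. Upper bound for the delay

We compare $D$ with the solution $w$ of a viscous Hamilton–Jacobi equation. Where $w$ is almost flat, it generates a subsolution of (1.1). Elsewhere, and in particular near $K$, we show that $D-w$ is far below its supremum. The subsolution therefore never has to meet the boundary.

**Proposition 4.1.** *For every $\lambda\in(0,c/2)$ there are $\Lambda>0$ and $R\ge1$ with the following properties.*

1. *$D\le\lambda^{-1}w[\Lambda V_R]+1$ in $\overline\Omega$.*
2. *If $w[\Lambda V_R](x_n)\to0$, then $\operatorname{dist}(x_n,K)\to\infty$ and $\liminf_nu(t+x_{n,1}/c,x_n)\ge\phi(-ct)$ for every $t$.*

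We first fix the notation. Extend $T$ to the interior of $K$ by $T(x)=\inf_{x'\in\Omega}(T(x')+A|x-x'|)$. Then $D=cT-x_1$ satisfies
$$
|D(x)-D(x')|\le A_1(1+|x-x'|)\qquad\text{for }x,x'\in\mathbb R^N,\tag{4.1}
$$
with some constant $A_1$. Fix $\Lambda_0>\lambda A_1^2+2cA_1+2$.

The parameter $\ell$ will be chosen anew in this section. Let $R\ge\ell^{10}$ and $X\ge0$. Let $d_X$ be a mollification, at scale one, of the distance to $K\cup\{x_1\ge X\}$. Put
$$
V=\Lambda_0e^{-d_X/R},\qquad w=\lambda^{-1}w[\lambda V],\qquad\text{so that}\qquad Lw+\lambda|\nabla_yw|^2=V.\tag{4.2}
$$
Unless stated otherwise, constants are independent of $R$ and $X$.

Since $D\to0$ uniformly as $x_1\to-\infty$, we have $D\le C+A_1x_1^+$. On the other hand, $w\ge\Lambda_0(x_1-X)^+/(2c)$. Therefore
$$
m:=\sup_{\mathbb R^N}(D-w)<\infty .
$$

The function $w$ grows at most linearly, and (2.3) gives $|\nabla w|\le w/R$. Fix $\gamma\in(0,1/4]$ with $\lambda(1+4\gamma)\le c/2$, and define
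$$
\bar w=\rho*w,\qquad Q=\rho*|\nabla_yw|^2,\qquad S=Q+V,\qquad\delta=w+\gamma(w-\bar w).
$$
Then $|\nabla_y\bar w|^2\le Q$ and
$$
L\bar w=\rho*V-\lambda Q.\tag{4.3}
$$
For large $\ell$, we have $V/2\le\rho*V\le2V$ and, by (2.3), $\bar w\le2w$ and $Q\le Cw^2$. With (2.4) and (4.3), this gives
$$
0\le\delta\le2w,\qquad S\le C(w+w^2),\qquad|\nabla S|+|\Delta S|\le CS/\ell.\tag{4.4}
$$

Since $(1+\gamma)\nabla_yw=\nabla_y\delta+\gamma\nabla_y\bar w$, Young's inequality gives
$$
(1+\gamma)|\nabla_yw|^2\le(1+4\gamma)|\nabla_y\delta|^2+\gamma Q/2.
$$
Using (4.2) and (4.3), we obtain
$$
L\delta+\frac c2|\nabla_y\delta|^2\ge(1-\gamma)V+\frac{\gamma\lambda}2Q\ge4bS,\tag{4.5}
$$
where $b>0$ depends only on $\lambda$ and $\gamma$.

**Lemma 4.2.** *For each large $\ell$ there is $\eta_1\in(0,\ell^{-2})$ such that, wherever $S\le\eta_1$,*
$$
|\delta-w|\le\tfrac12,\qquad|\nabla\delta|\le C\sqrt S,\qquad|\nabla^2\delta|\le C\sqrt S/\ell .
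$$

*Proof.* Fix such a point $x$, and write $S=S(x)$. By (2.6) and (4.2),
$$
\int\rho(x-z)\,|w(z)-\bar w(x)|\,dz\le C_\ell\sqrt S.\tag{4.6}
$$
Define
$$
\hat H(z)=\exp\big(-\lambda\,[\,w(x_1+\ell^2z_1,\ y+\ell z')-\bar w(x)\,]\big).
$$
It solves $L\hat H+\hat V\hat H=0$, where $\hat V$ is the rescaled function $\lambda\ell^2V$. Since $R\ge\ell^{10}$, we have $\|\hat V\|_{C^5(B_5)}\le C\ell^2S\le C$.

If $\eta_1$ is small, (4.6) shows that each of the balls $B_{1/2}(\pm3e_1)$ contains a point where $1/2\le\hat H\le2$. The parabolic Harnack inequality then gives $C^{-1}\le\hat H\le C$ in $B_2$. Consequently $\|\nabla_y\hat H\|_{L^2(B_2)}\le C\ell\sqrt S$.

Interior estimates for $(L+\hat V)\nabla_y\hat H=-\hat H\nabla_y\hat V$ give $\|\nabla_y\hat H\|_{C^2(B_1)}\le C\ell\sqrt S$. The equation then gives $\|\partial_1\hat H\|_{C^1(B_1)}\le C\ell\sqrt S$. Scaling back, we obtain the two derivative bounds for $w$. Together with (4.6), these estimates also give $|w(x)-\bar w(x)|\le C_\ell\sqrt S$.

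For $\bar w$, the Cauchy–Schwarz inequality and (2.4) give $|\nabla^j\nabla_y\bar w|\le C\ell^{-j}\sqrt S$ for $j\le2$. Then (4.3) gives $|\partial_1\bar w|+|\nabla\partial_1\bar w|\le C\sqrt S/\ell$. The lemma follows after decreasing $\eta_1$. ∎

**Lemma 4.3.** *Fix a large $\ell$ and numbers $\eta,M>0$. If $R$ is large, then for every $X\ge0$ we have $D-w\le m-M$ on $\{S\ge\eta\}$.*

*Proof.* Otherwise there are $R_n\to\infty$, $X_n$ and $x_n$ with $S_n(x_n)\ge\eta$ and $(D-w_n)(x_n)\ge m_n-M$. Put $v_n(z)=w_n(x_n+z)-w_n(x_n)$ and $H_n=e^{-\lambda v_n}$. Then $H_n(0)=1$ and, by (4.1),
$$
H_n(z)\le e^{\lambda(M+D(x_n)-D(x_n+z))}\le C_Me^{\lambda A_1|z|}.\tag{4.7}
$$

*Step 1.* Along a subsequence, $V_n(x_n+\cdot)$ converges locally uniformly to a constant $V_\infty\in[0,\Lambda_0]$. Also $H_n$ converges locally uniformly to a solution $H_\infty\ge0$ of $LH_\infty+\lambda V_\infty H_\infty=0$ in $\mathbb R^N$.

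Widder's theorem ([21]; see [16] for several variables) states that every nonnegative entire solution of the heat equation is an integral of exponential solutions against a positive measure. Thus $H_\infty(z)=\int e^{\mathbf k\cdot z}\,d\Pi(\mathbf k)$, where $\Pi$ is a probability measure on
$$
\{\mathbf k=(k_1,k'):\ ck_1=|k'|^2-\lambda V_\infty\}.
$$
Let $\mathbf k\in\operatorname{supp}\Pi$. For every $\varepsilon>0$, we have $H_\infty(z)\ge\Pi(B_\varepsilon(\mathbf k))\,e^{\mathbf k\cdot z-\varepsilon|z|}$. Hence (4.7) forces $|\mathbf k|\le\lambda A_1$. It follows that
$$
V_\infty\le\lambda A_1^2+cA_1<\Lambda_0,
$$
so $\operatorname{dist}(x_n,K)\to\infty$.

Lemma 2.2 now improves (4.7) to $H_\infty(z)\le C_{M,\varepsilon}\,e^{\lambda(z_1+(1+\varepsilon)|z|)}$. Therefore $|\mathbf k-\lambda e_1|\le\lambda$, and
$$
|k'|^2\le|\mathbf k|^2\le2\lambda k_1=\frac{2\lambda}c\big(|k'|^2-\lambda V_\infty\big).
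$$
Since $2\lambda<c$, we conclude that $V_\infty=0$ and $\mathbf k=0$. Thus $v_n\to0$ locally uniformly.

*Step 2.* We claim that $|v_n(z)|\le C_M(1+|z|)$. The lower bound is (4.7). For the upper bound, let $\tau=1+2|z|/c$. Since $LH_n\le0$,
$$
1\le\mathbb E\,H_n(-c\tau,\sqrt2\,\mathbf B_\tau).
$$
By (4.7), the event $\{\sqrt2\,|\mathbf B_\tau|\ge C'_M\tau\}$ contributes at most $1/2$ if $C'_M$ is large. Hence $H_n(-c\tau,y')\ge1/2$ for some $|y'|\le C'_M\tau$. Harnack's inequality along the segment from this point to $z$ gives $H_n(z)\ge e^{-C_M\tau}$, which proves the claim.

By dominated convergence, $L\bar w_n(x_n)=\int(L\rho)(-z)\,v_n(z)\,dz\to0$. Then (4.3) gives $S_n(x_n)\to0$, a contradiction. ∎

*Proof of Proposition 4.1.* Choose $d_0$ such that $\phi(d)\notin[\eta_0,1-\eta_0]$ for $|d|\ge d_0$. Choose $\sigma\in(0,1)$ with $\sigma\|f'\|_\infty\le\frac b2\min_{[-d_0,d_0]}|\phi'|$. Let $k=2\max\{1/c,c/\mu\}$, with $\mu$ as in Lemma 2.2.

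The other parameters are fixed in the following order. First $\ell$ is large, and then $\eta\le\min\{\eta_0,\eta_1^2\}$ is small. Finally $R>\max\{4k,2/c\}$ is so large that Lemma 4.3 holds with $M=2k\log(1/\eta)$. None of them depends on $X$.

*Step 1.* Put
$$
\theta=x_1+\delta,\qquad r(x)=k\log\frac1{S(x)},\qquad\mathcal U=\{(t,x):\ S(x)<\eta,\ |\theta(x)-ct|<r(x)\}.
$$
Since $S\ge1$ on $K$, we have $\overline{\mathcal U}\subset\mathbb R\times\Omega$. Let $d(t,x)$ be the distance from $x$ to $\{\theta=ct\}$, taken with the sign of $\theta(x)-ct$.

Let $(t,x)\in\overline{\mathcal U}$. By (4.4), $S\le S(x)^{1-Ck/\ell}\le S(x)^{1/2}\le\eta_1$ in $B_{10r(x)}(x)$. Lemma 4.2 gives $|\nabla\theta-e_1|+|\nabla^2\theta|\le CS(x)^{1/4}$ in this ball. Moreover, $r(x)S(x)^{1/4}$ is small when $\eta$ is small. The level set is therefore a nearly flat graph at the scale $r(x)$. Hence $d$ is smooth near $(t,x)$, the nearest point $x_*$ is unique, and
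$$
|d-(\theta-ct)|\le CrS^{1/4}\le\tfrac14.\tag{4.8}
$$

Let $\varkappa_i$ be the principal curvatures at $x_*$, let $n=\nabla\theta/|\nabla\theta|$, and let $S_*=S(x_*)$. With the derivatives of $\theta$ and $\delta$ evaluated at $x_*$,
$$
d_t=-\frac c{|\nabla\theta|},\qquad\Delta d=\sum_i\frac{\varkappa_i}{1+d\varkappa_i},\qquad\sum_i\varkappa_i=\frac{\Delta\delta-\nabla^2\delta(n,n)}{|\nabla\theta|}.
$$
Lemma 4.2 and the bound $S_*\le\ell^{-2}$ give $\varkappa_i^2\le CS_*/\ell^2$ and
$$
|\nabla\theta|=1+\partial_1\delta+\tfrac12|\nabla_y\delta|^2+O(S_*/\ell),\qquad\nabla^2\delta(n,n)=\partial_1^2\delta+O(S_*/\ell).
$$
By (4.5), for large $\ell$,
$$
d_t-\Delta d+c=\frac{L\delta+\frac c2|\nabla_y\delta|^2+O(S_*/\ell)}{|\nabla\theta|}+O\Big(\frac{|d|S_*}{\ell^2}\Big)\ge\Big(2b-\frac{C|d|}{\ell^2}\Big)S_*.\tag{4.9}
$$

*Step 2.* We show that $\underline u=\phi(d)-\sigma S$ is a subsolution in $\mathcal U$. By (4.4), $|\log(S_*/S(x))|\le C|d|/\ell$. Since $\phi'$ decays exponentially, (4.9) yields
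$$
\begin{aligned}
\underline u_t-\Delta\underline u-f(\underline u)&=\phi'(d)(d_t-\Delta d+c)+\sigma\Delta S+f(\phi(d))-f(\underline u)\\
&\le-2b\,|\phi'(d)|\,e^{-C|d|/\ell}S+CS/\ell+f(\phi(d))-f(\phi(d)-\sigma S).
\end{aligned}
$$
If $|d|\ge d_0$, the last difference is at most $-\omega_0\sigma S$. If $|d|\le d_0$, it is at most $\frac b2|\phi'(d)|S$. In both cases the right-hand side is negative for large $\ell$.

*Step 3.* Let $m'=\max\{m-2,0\}$ and $\tilde u(t,x)=u(t+m'/c,x)$. We check that $\underline u\le\tilde u$ on $\partial\mathcal U$.

If $\theta-ct=r$, then $\phi(d)\le Ce^{-cr}\le CS^2\le\sigma S$, so $\underline u\le0$.

On the rest of $\partial\mathcal U$, we claim that
$$
ct+m'-cT=(ct-\theta)+(\delta-w)+(w-D)+m'\ge r-3 .
$$
If $\theta-ct=-r$, this follows from $w-D\ge-m$ and $m'\ge m-2$. If $S=\eta$, it follows from $ct-\theta\ge-r$ and Lemma 4.3, which gives $w-D\ge2r-m$. By Lemma 2.2,
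$$
1-\tilde u\le Ce^{-\mu r/c}\le CS^2\le\sigma S\le1-\underline u .
$$

We next consider very negative times; here constants may depend on all the parameters. For very negative $x_1$, we have $\theta\le x_1+1$ and $r\le C+k|x_1|/R$. Hence, for very negative $t$, the points of $\mathcal U$ satisfy $x_1\ge2ct$, and so $S\ge V\ge C^{-1}e^{2ct/R}$. Since $\delta\ge0$, we also have $d\ge x_1-ct$. By (1.2), for such $t$,
$$
\underline u\le\phi(x_1-ct)-C^{-1}e^{2ct/R}\le u\le\tilde u .
$$

The function $(\underline u-\tilde u)^+$, extended by zero outside $\mathcal U$, is thus a bounded continuous subsolution of $v_t=\Delta v+\|f'\|_\infty v$ in $\mathbb R\times\mathbb R^N$. It vanishes for very negative $t$. Therefore $\underline u\le\tilde u$ in $\mathcal U$.

*Step 4.* If $S(x)<\eta$ and $ct=\theta(x)+1/2$, then (4.8) gives $\tilde u(t,x)\ge\phi(-1/4)-\sigma\eta\ge\beta_0$. Hence $D-w\le m'+1$ on $\{S<\eta\}$. With Lemma 4.3, this gives
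$$
m\le\max\{m'+1,\ m-M\}.
$$
This is possible only if $m'=0$ and $m\le1$. We have proved that
$$
D\le w+1\ \text{ in }\mathbb R^N,\qquad u\ge\phi(d)-\sigma S\ \text{ in }\mathcal U.\tag{4.10}
$$

Put $\Lambda=2\lambda\Lambda_0$. Since $V\le2\Lambda_0(V_R+e^{-(X-x_1)^+/R})$, we have
$$
w(x)\le\lambda^{-1}w[\Lambda V_R](x)+2c^{-1}\Lambda_0R\,e^{-(X-x_1)/R}\qquad\text{for }x_1\le X.
$$
Letting $X\to\infty$ in (4.10) proves the first assertion.

For the second, choose $X=X_n$ so large that $w(x_n)\to0$. By (4.4), $\delta(x_n)\to0$ and $S(x_n)\to0$. Since $S\ge V_R$, we get $\operatorname{dist}(x_n,K)\to\infty$. For fixed $t$ and large $n$, the point $(t+x_{n,1}/c,x_n)$ belongs to $\mathcal U$. By (4.8), the value of $d$ there tends to $-ct$. The conclusion follows from (4.10). ∎

## 5. Delay and recovery of the planar front

We now combine the two bounds. The only further ingredient is a comparison between the potentials $\mathbf 1_K$ and $V_R$.

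**Lemma 5.1.** *Let $R\ge1$, $\Lambda>0$ and $\ell\ge NR$. There is $C'>0$ such that*
$$
w[\Lambda V_R]\le-C'\log(\rho*H_K^2),\qquad w[\Lambda V_R]\le C'\log(1/H_K)+C'.
$$

*Proof.* Put $Y=\rho*H_K^2$, $\bar H=\rho*H_K$ and $Z=\rho*(\mathbf 1_KH_K^2+|\nabla_yH_K|^2)$. Then $LY=-2Z$. By (2.6), $Y-\bar H^2\le C_\ell Z$. Moreover,
$$
\bar H^2\,(\rho*\mathbf 1_K)\le2\rho*(\mathbf 1_KH_K^2)+2(Y-\bar H^2)\le C_\ell Z .
$$
Hence $Y\,(\rho*\mathbf 1_K)\le C_\ell Z$. By (2.4), $LY+\kappa'V_RY\le0$ for some $\kappa'>0$.

The maximum principle gives $Y\le H[\kappa'V_R]$, and (2.2) yields the first inequality. The second follows from the mean value inequality $H_K^2\le C_\ell Y$, which holds because $LH_K\le0$. ∎

*Proof of Theorem 1.4.* Apply Proposition 4.1 with $\lambda=c/(2+\varepsilon)$. Then apply Proposition 3.4 with the resulting $R$ and with $\vartheta=1/(2-\varepsilon)$. Since $D_\beta\le D+C_\beta$ by Lemma 2.2, we obtain (1.4).

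By (2.2), $\log(1/H_K)\le\kappa^{-1}w[\kappa V_R]$. Together with Lemma 5.1, this gives (1.3). ∎

In the next two proofs, $R,\kappa,\Lambda,\vartheta$ and $W$ are those obtained for $\varepsilon=1/2$.

*Proof of Theorem 1.5.* Put $g_n(s,y,\zeta)=g(x_n+(s,y),\zeta)$. By (3.7) and (3.8),
$$
\int g_n\,d\mathfrak m_0=W(x_n)\le H[\kappa V_R](x_n)^{1/\vartheta}\le1.\tag{5.1}
$$

Suppose that the front recovers along $(x_n)$. By interpolation, $\nabla u-\phi'(x_1-ct)e_1\to0$ uniformly on $\mathbb R\times(\overline\Omega\cap B_r(x_n))$ for each $r$. The Neumann condition then forces $\nu_1\to0$ uniformly on $\partial\Omega\cap B_r(x_n)$. By (A1), $\operatorname{dist}(x_n,K)\to\infty$. Hence $g_n\to1$ pointwise. Fatou's lemma and (5.1) give $w[\kappa V_R](x_n)\to0$. By (2.2) and (2.3), $H_K(x_n+\cdot)\to1$ locally uniformly.

Conversely, suppose that $H_K(x_n+\cdot)\to1$ locally uniformly. By Lemma 5.1, $w[\Lambda V_R](x_n+x)\to0$ for every $x$. Put $u_n(t,x)=u(t+x_{n,1}/c,x_n+x)$. Proposition 4.1 gives $\operatorname{dist}(x_n,K)\to\infty$ and
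$$
\liminf_{n\to\infty}u_n(t,x)\ge\phi(x_1-ct)\qquad\text{for all }(t,x).
$$
Thus $\liminf g_n\ge1$ pointwise, and $\int(1-g_n)^+\,d\mathfrak m_0\to0$. In view of (5.1), $g_n\to1$ in $L^1(\mathfrak m_0)$.

Consequently, every locally uniform limit $u_\infty$ of a subsequence of $(u_n)$ satisfies $u_\infty((x_1-\zeta)/c,x)=\phi(\zeta)$ for almost every $(x,\zeta)$. So $u_n\to\phi(x_1-ct)$ locally uniformly. The convergence is uniform in $t$, because these functions increase from $0$ to $1$ in time. ∎

*Proof of Theorem 1.6.* Jensen's inequality and Duhamel's formula give
$$
H_K\ge e^{-G},\qquad(\inf H_K)\,G\le1-H_K\le G.\tag{5.2}
$$
If (A2) holds and $G$ is bounded, then (1.3) shows that the delay is bounded.

Conversely, bounded delay implies (A2). By (1.4), $w[\kappa V_R]$ is bounded in $\Omega$. Every point of $\mathbb R^N$ lies within bounded distance of $\Omega$, so (2.3) shows that $w[\kappa V_R]$ is bounded in $\mathbb R^N$. Then $\inf H_K>0$ by (2.2), and $G$ is bounded by (5.2).

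In this case $1-H_K$ is comparable to $G$. The last assertion follows by applying Theorem 1.5 to all sequences with $\operatorname{dist}(x_n,K)\to\infty$. ∎

*Proof of Theorem 1.7.* Let $N\ge4$. Integrating the heat kernel in time gives $G(x)\le C(1+|y|)^{3-N}$, and $G=0$ for $x_1\le0$. The conclusion follows from Theorem 1.6.

Let $N\in\{2,3\}$. Put $j(\tau)=\sqrt\tau$ if $N=2$ and $j(\tau)=\log\tau$ if $N=3$. For $k>0$, let $v(y)=ke^{-|y|/R}$ and
$$
\mathcal A_\tau=\int_0^\tau v(y+\sqrt2\,\mathbf B_{\tau'})\,d\tau',\qquad\Phi_k(\tau,y)=\mathbb E\,e^{-\mathcal A_\tau}.
$$
We have $\operatorname{dist}(x,K)=|y|+O(1)$ for $x_1\ge0$, and $V_R\le e^{x_1/R}$ for $x_1\le0$. Hence each of $H[\kappa V_R](x)$ and $H[\Lambda V_R](x)$ lies between $C^{-1}\Phi_{k_1}(x_1/c,y)$ and $\Phi_{k_2}(x_1/c,y)$, for suitable $k_1,k_2>0$. Since $\varepsilon$ is arbitrary in (1.4), it suffices to prove that, for all $k$ and $R$,
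$$
\log\frac1{\Phi_k(\tau,y)}\sim\log j(\tau)\qquad\text{as }\tau\to\infty,\ \text{locally uniformly in }y.\tag{5.3}
$$

The function $\Phi_k$ solves $\partial_\tau\Phi_k=\Delta\Phi_k-v\Phi_k$ with initial value $1$, and it decreases in $\tau$. For bounded $y$ and large $\tau$, Duhamel's formula and Harnack's inequality give
$$
1\ge C^{-1}\Big(\int_1^\tau\tau'^{-(N-1)/2}\,d\tau'\Big)\min_{|y'|\le1}\Phi_k(\tau,y')\ge C^{-1}j(\tau)\,\Phi_k(\tau-1,y).
$$
This is the lower bound in (5.3).

For the upper bound, let $\varphi$ be the radial solution of $\Delta\varphi=v\varphi$ in $\mathbb R^{N-1}$ with $\varphi(0)=1$. Then $\varphi\ge1$. Since $v$ decays exponentially, $|\nabla\varphi(y)|\le C(1+|y|)^{2-N}$. The process $e^{-\mathcal A_\tau}\varphi(y+\sqrt2\,\mathbf B_\tau)$ is a martingale. For every $n>1$, Hölder's inequality therefore gives
$$
1\le\varphi(y)\le\Phi_k(\tau,y)^{1-1/n}\big(\mathbb E\,\varphi(y+\sqrt2\,\mathbf B_\tau)^n\big)^{1/n}\le C_n\,\Phi_k(\tau,y)^{1-1/n}\,j(\tau).
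$$
Letting $\tau\to\infty$ and then $n\to\infty$ proves (5.3). ∎
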